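\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\meff}{\mbox{$\langle m \rangle$}}
\newcommand{\re}{{\rm Re}}
\newcommand{\im}{{\rm Im}}

\begin{document}

\title{\bf Phase--Broken $\mu$--$\tau$ Symmetry:\\ Exact Correlations and the Neutrino Mass Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve, for an arbitrary mass spectrum, the most general Majorana mass matrix in which $\mu$--$\tau$ symmetry is broken only by phases. Two amplitudes, linear in the complex neutrino masses, control the problem. Their relative phase gives the Dirac phase $\delta$, and their moduli give the symmetry breaking phase $\alpha$. Inverting these relations yields the lightest mass and the effective mass in double beta decay as explicit functions of $\delta$, $\alpha$ and one free angle. We prove that the known sum rule for $\theta_{23}$ is the only constraint on the oscillation parameters, for either hierarchy and any mass scale. We also derive bounds on $\alpha$ which hold for all Dirac and Majorana phases, where previously there were numerical scans at selected values of $\delta$. If the phases are instead placed in the right--handed neutrino mass matrix, $\theta_{23}$ need not be maximal and oscillation data determine the absolute masses. The NuFIT~7.0 best fit then gives $m_1\simeq 15$ meV.
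\end{abstract}

\section{\label{sec:intro}Introduction}

Oscillation experiments have now measured both neutrino mass splittings and two of the three mixing angles at the percent level \cite{nufit}. The absolute mass scale and the $CP$ phases are still open, and we do not know why the second and third rows of the lepton mixing matrix have such similar moduli. A flavor symmetry which explains this similarity may also relate the unknown quantities to the measured ones.

The simplest candidate is the exchange of $\nu_\mu$ and $\nu_\tau$ \cite{mutau,review}. Since it predicts $\theta_{13}=0$, it has to be broken. An economical possibility is that the breaking affects only phases, so that $\theta_{13}$ and leptonic $CP$ violation have a common source. With diagonal charged leptons, the Majorana mass matrix then obeys
\be \label{eq:def}
|M_{e\mu}| = |M_{e\tau}|~,\qquad |M_{\mu\mu}| = |M_{\tau\tau}|~.
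\ee
By rephasing $\nu_\tau$, every such matrix can be written as
\be \label{eq:M}
M=\begin{pmatrix} M_{ee} & M_{e\mu} & M_{e\mu}\,e^{i\alpha}\\
M_{e\mu} & M_{\mu\mu} & M_{\mu\tau}\\
M_{e\mu}\,e^{i\alpha} & M_{\mu\tau} & M_{\mu\mu}\end{pmatrix},
\qquad \xi\equiv-2\,\re(M_{\mu\mu}M_{\mu\tau}^*)\geq0~,
\ee
with complex entries and $|\alpha|\leq\pi$. The condition on $\xi$ fixes the sign of $\nu_\tau$ and thereby distinguishes $\alpha$ from $\alpha+\pi$. Matrices with $\mu$--$\tau$ reflection symmetry \cite{refl}, which have $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$, form a subclass.

This kind of breaking was studied by Mohapatra and Rodejohann \cite{MR}, who took $\alpha$ to be the only phase and expanded around a hierarchical spectrum. They obtained approximate correlations between $\theta_{13}$, $\theta_{12}$, $\delta$ and $\alpha$. The general case was analyzed by Chamoun et al.\ \cite{CHLNT}, who derived from Eq.~(\ref{eq:def}) a sum rule for $\theta_{23}$ and another one for the $CP$ phases. They related $\alpha$ to the masses analytically for reflection symmetry and, at lowest order, for a massless lightest neutrino. Otherwise they found the allowed region of $\alpha$ and the lightest mass by numerical scans at a few values of $\delta$. Perturbative studies of related seesaw models can be found in Ref.~\cite{seesaw}.

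In this paper, we give the correlation between all these quantities in closed form, with no expansion in $\theta_{13}$, $\alpha$ or mass ratios. We show which oscillation parameters can be reached, parametrize the solutions at given $\delta$ and $\alpha$, and prove a feature of the allowed region that was observed numerically in Ref.~\cite{CHLNT}. We then bound $\alpha$ for the normal and the inverted hierarchy.

Eq.~(\ref{eq:def}) keeps $\theta_{23}$ within about $0.12^\circ$ of maximal. We therefore also consider phases in the mass matrix of the right--handed neutrinos. The same solution applies there, but the sum rule turns into a formula for the lightest neutrino mass.

\section{\label{sec:gen}General spectrum}

We write $M=U\,{\rm diag}(m_i)\,U^T$ and $h=MM^\dagger$, and use the standard parametrization of $U$. Define
\be
x_i=|U_{ei}|^2~,\qquad \zeta_i=m_i\,U_{ei}^2/x_i~.
\ee
The two relative phases of the complex masses $\zeta_i$ serve as Majorana phases, and the effective mass in neutrinoless double beta decay is $\meff=|\sum x_i\zeta_i|$. Up to a rephasing of the flavor fields, $M=W\,{\rm diag}(\zeta_i)\,W^T$. Here $W$ is the standard mixing matrix without Majorana phases, with its third column multiplied by $e^{i\delta}$, so that $W_{ei}=\sqrt{x_i}$. We will need
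\be
N=A_1\,\Delta m^2_{31}+A_2\,\Delta m^2_{32}~,\qquad
A_1=s_{12}^2-c_{12}^2s_{13}^2~,\qquad A_2=c_{12}^2-s_{12}^2s_{13}^2~.
\ee
Since $A_1$ and $A_2$ are positive, $N$ is non--zero for both hierarchies.

Let $K_+>K_-$ be the two roots of $\sum_i x_i/(m_i^2-K)=0$, and let $\kappa=K_+-K_-$. One root lies between each pair of neighboring $m_i^2$. The two amplitudes are
\be \label{eq:r}
r_\pm=\sum_i c_i^\pm\,\zeta_i~,\qquad c_i^\pm=\frac{v_\pm\,x_i}{m_i^2-K_\pm}~,
\ee
where $v_\pm>0$ is fixed by $\sum_i(c_i^\pm)^2/x_i=1$. Note that $\kappa$ and the $c_i^\pm$ depend only on $\theta_{12}$, $\theta_{13}$ and the mass splittings, and that $\sum_ic_i^\pm=0$. We put $p=|r_+|^2$ and $q=|r_-|^2$.

Our basic result is the following. The conditions (\ref{eq:def}) hold if and only if
\begin{align}
&\cot2\theta_{23}=-\frac{\Delta m^2_{21}}{N}\,\sin2\theta_{12}\,s_{13}\cos\delta~,\label{eq:t23}\\
&\kappa\,\re(r_+^*r_-)\cos\delta+N\,\im(r_+^*r_-)\sin\delta=0~,\label{eq:delta}
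\end{align}
and the symmetry breaking phase is then given by
\be \label{eq:alpha}
\cot|\alpha|=C(p,q)\equiv\frac{(p+q)^2-\kappa\,(p-q)}{2\kappa\sqrt{pq}}~.
\ee
Eqs.~(\ref{eq:t23}) and (\ref{eq:delta}) are the two sum rules of Ref.~\cite{CHLNT}, the second one in a new form. Numerically $\kappa/|N|-1\simeq10^{-5}$, so that $\delta$ is essentially the relative phase of $r_+$ and $r_-$ shifted by $\pi/2$. The phase $\alpha$ depends only on their moduli. Every choice of the $\zeta_i$ gives a solution, because Eq.~(\ref{eq:delta}) can always be solved for $\delta$, and Eq.~(\ref{eq:t23}) then for $\theta_{23}$.

We derive the three relations in turn. Let $(i,j,k)$ be cyclic, and introduce
\be
D_i=|U_{\mu i}|^2-|U_{\tau i}|^2~,\qquad d_i=m_j^2-m_k^2~,\qquad f=|M_{e\mu}|^2-|M_{e\tau}|^2~.
\ee
Since $h_{\mu\mu}-h_{\tau\tau}=f+|M_{\mu\mu}|^2-|M_{\tau\tau}|^2$, Eq.~(\ref{eq:def}) is equivalent to the pair of conditions $\sum m_i^2D_i=0$ and $f=0$. Explicitly,
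\be \label{eq:D}
D_1=A_1\cos2\theta_{23}+\sigma~,\quad D_2=A_2\cos2\theta_{23}-\sigma~,\quad D_3=-c_{13}^2\cos2\theta_{23}~,
\ee
with $\sigma=\sin2\theta_{12}\,s_{13}\sin2\theta_{23}\cos\delta$. Hence $\sum m_i^2D_i=-N\cos2\theta_{23}-\sigma\,\Delta m^2_{21}$, and the first condition is Eq.~(\ref{eq:t23}). Together with $\sum D_i=0$ it gives
\be \label{eq:t}
D_i=t\,d_i~,\qquad t=-4J_0\cos\delta/N~,
\ee
where $J_0=\frac14c_{13}^2s_{13}\sin2\theta_{12}\sin2\theta_{23}\neq0$ and $J_0\sin\delta$ is the Jarlskog invariant.

For the second condition, write $f=\sum_{a,b}Y_{ab}\,\zeta_a\zeta_b^*$ with
$Y_{ab}=\sqrt{x_ax_b}\,(W_{\mu a}W_{\mu b}^*-W_{\tau a}W_{\tau b}^*)$.
This matrix is hermitian, and its row sums vanish by unitarity. Therefore
\be
Y_{ii}=x_iD_i~,\quad 2\,\re\,Y_{ij}=Y_{kk}-Y_{ii}-Y_{jj}~,\quad \im\,Y_{ij}=\im\,Y_{12}=-2J_0\sin\delta~.
\ee
Inserting Eq.~(\ref{eq:t}), we obtain
\be \label{eq:f}
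f=-4J_0\left(\frac FN\cos\delta+{\cal A}\sin\delta\right),
\ee
where
\be \label{eq:FA}
F=\sum_ix_id_i\,\re\big[(\zeta_i-\zeta_j)(\zeta_i-\zeta_k)^*\big]~,\qquad
{\cal A}=\im\,(\zeta_1^*\zeta_2+\zeta_2^*\zeta_3+\zeta_3^*\zeta_1)~.
\ee
The quantity ${\cal A}$ is twice the oriented area of the triangle with corners $\zeta_i$.

To express $F$ and ${\cal A}$ through $r_\pm$, put $\Pi=(m_1^2-m_2^2)(m_1^2-m_3^2)(m_2^2-m_3^2)$. The definition of $K_\pm$ implies $(m_i^2-K_+)(m_i^2-K_-)=x_i(m_i^2-m_j^2)(m_i^2-m_k^2)$, from which
\be
c_i^+c_i^-=v_+v_-\,x_id_i/\Pi~,\qquad c_i^+c_j^--c_j^+c_i^-=v_+v_-\,\kappa/\Pi~.
\ee
Both $F$ and $\re(r_+^*r_-)$ are forms in the $\zeta_i$ with a real symmetric $3\times3$ matrix whose row sums vanish. Such a matrix is fixed by its diagonal. The two identities thus give
\be
\re(r_+^*r_-)=v_+v_-\,F/\Pi~,\qquad \im(r_+^*r_-)=v_+v_-\,\kappa\,{\cal A}/\Pi~,
\ee
and $f=0$ becomes Eq.~(\ref{eq:delta}).

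For Eq.~(\ref{eq:alpha}) we need the meaning of $r_\pm$. Let $e$ be the unit vector of the electron flavor, and $n$ a unit eigenvector of the $\mu\tau$ block of $h$ with eigenvalue $K$. Then $(h-K)\,n=v\,e$. Here $v\neq0$, because no eigenvector of $h$ is orthogonal to $e$, and we choose the phase of $n$ such that $v>0$. Projecting on the columns $W_i$ gives $n^\dagger W_i=v\sqrt{x_i}/(m_i^2-K)$, and $n^\dagger e=0$ shows that $K$ is one of $K_\pm$. The block is not degenerate, since otherwise some $n$ would have $v=0$. Hence its eigenvalues are $K_\pm$, the three vectors $\sqrt{x_i}$ and $c_i^\pm/\sqrt{x_i}$ are orthonormal, and $r_\pm=n_\pm^\dagger Me$. In other words, $r_\pm$ are the components of the vector $(M_{e\mu},M_{e\tau})$ in the eigenbasis of the block.

For the matrix (\ref{eq:M}) the block has equal diagonal entries, and with $B=|M_{e\mu}|$ we have
\be \label{eq:Z}
Z\equiv h_{\mu\tau}\,e^{i\alpha}=B^2-\xi\,e^{i\alpha}~.
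\ee
The splitting of its eigenvalues is $\kappa=2|Z|$, and $p+q=2B^2$. Evaluating the traceless part of the block on $(M_{e\mu},M_{e\tau})$ in both bases gives $\kappa(p-q)/2=2B^2\,\re\,Z$. Consequently
\be
\re\,Z=\frac{\kappa\,(p-q)}{2(p+q)}~,\qquad |\im\,Z|=\frac{\kappa\sqrt{pq}}{p+q}~,
\ee
and $\xi e^{i\alpha}=B^2-Z$ is Eq.~(\ref{eq:alpha}). The only exception is $\xi=0$, which means $q=0$ and $p=\kappa$. We leave this point aside whenever we refer to $\alpha$. It does not occur in the mass ranges of Sections \ref{sec:NH} and \ref{sec:IH}.

It remains to decide which oscillation parameters can actually be reached, since for a given $\delta$ Eq.~(\ref{eq:delta}) need not have a solution for the Majorana phases. Label the largest, middle and smallest mass by $l$, $c$ and $s$. We claim that Eq.~(\ref{eq:t23}) is sufficient, for every $\delta$, whenever
\be \label{eq:tri}
(1-x_c)\,m_c\leq(1-x_l)\,m_l+(1-x_s)\,m_s~.
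\ee
For real $\zeta_i=\pm m_i$ one has ${\cal A}=0$ and $d_i=(\zeta_j-\zeta_k)(\zeta_j+\zeta_k)$, so that $F$ factorizes:
\be
F=(\zeta_1-\zeta_2)(\zeta_1-\zeta_3)(\zeta_2-\zeta_3)\sum_i(1-x_i)\,\zeta_i~.
\ee
Start with all $\zeta_i\geq0$ and turn the phase of $\zeta_c$ from $0$ to $\pi$. Of the three differences, only the one between $\zeta_c$ and $\zeta_s$ has changed sign at the end. The sum is positive at the start and, by Eq.~(\ref{eq:tri}), non--negative at the end. Hence $f$ vanishes somewhere on the path, which proves the claim.

Eq.~(\ref{eq:tri}) holds at every mass scale if $x_c\geq x_l$. This means $|U_{e2}|\geq|U_{e3}|$ for the normal and $|U_{e1}|\geq|U_{e2}|$ for the inverted hierarchy, and both are true. {\it The sum rule (\ref{eq:t23}) is therefore the only constraint on the masses, the mixing angles and $\delta$.}

A constraint on the mass scale arises once $\alpha$ is specified, and we can now find it explicitly. Let $\cos\delta\neq0$ and $0<|\alpha|<\pi$. Setting $q/p=\tan^2(\gamma/2)$, Eq.~(\ref{eq:alpha}) becomes linear in $p+q$. Up to a common phase, the general solution of Eqs.~(\ref{eq:delta}) and (\ref{eq:alpha}) is
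\be \label{eq:inv1}
r_+=R\cos\frac\gamma2~,\qquad r_-=R\,e^{i\vartheta}\sin\frac\gamma2~,\qquad
R^2=\kappa\,\frac{\sin(|\alpha|+\gamma)}{\sin|\alpha|}~,
\ee
where $0<\gamma<\pi-|\alpha|$ and $\vartheta$ is either of the two solutions of $\cot\vartheta=-(N/\kappa)\tan\delta$. By the orthonormality found above, the complex masses are
\be \label{eq:inv2}
\zeta_i=\lambda_i-z~,\qquad \lambda_i=(c_i^+r_++c_i^-r_-)/x_i~,
\ee
with an unknown complex number $z$. The splittings require that $|\lambda_i-z|^2-\Delta m^2_{i1}$ be independent of $i$. These are two real linear equations for $z$. Their solution is unique, because $\sin\vartheta\neq0$ means that the $\lambda_i$ are not collinear. Multiplying by $\lambda_j-\lambda_k$ and summing over $i$, we find
\be \label{eq:inv3}
z=\frac{\sum_i\big(|\lambda_i|^2-\Delta m^2_{i1}\big)(\lambda_j-\lambda_k)}{\sum_i\lambda_i^*\,(\lambda_j-\lambda_k)}~,
\qquad m_i=|\lambda_i-z|~,\qquad \meff=|z|~.
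\ee
The last equality uses $\sum x_i\lambda_i=0$. All steps are reversible. Eqs.~(\ref{eq:inv1})--(\ref{eq:inv3}) are thus the complete correlation between $\theta_{12}$, $\theta_{13}$, $\delta$, $\alpha$, the masses and $\meff$. In particular, the optimal lower bound on the lightest mass at given $\delta$ and $|\alpha|$ is the infimum of the explicit function $|\lambda_s-z|$ over $\gamma$ and the two values of $\vartheta$.

For $\delta=\pm\pi/2$ the answer is simpler. Eq.~(\ref{eq:f}) then says that the $\zeta_i$ lie on a straight line, a situation related to the matrices studied in Ref.~\cite{KN}. After a common rephasing, $\zeta_i=\pm(m_i^2-\eta^2)^{1/2}+i\eta$ with $|\eta|\leq m_s$. Subtracting $i\eta$ from all $\zeta_i$ changes neither the splittings nor $M_{e\mu}$, $M_{e\tau}$ and $h_{\mu\tau}$. By Eq.~(\ref{eq:Z}) it does not change $\alpha$ either. The new $\zeta_i$ are real, so the new matrix is reflection symmetric. Conversely, any $i\eta$ can be added to such a matrix. Hence a value of $\alpha$ is possible at lightest mass $m_s$ if and only if it occurs in a reflection symmetric matrix with lightest mass at most $m_s$. This proves that the allowed region is bounded by the reflection symmetric curves, as was observed numerically in Ref.~\cite{CHLNT}.

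\section{\label{sec:NH}Normal hierarchy}

In this section we bound $\alpha$ for arbitrary Dirac and Majorana phases. With $a_i=|c_i^+|$ and $b_i=|c_i^-|$, the amplitudes are
\be \label{eq:rNH}
r_+=a_3\zeta_3-a_1\zeta_1-a_2\zeta_2~,\qquad r_-=b_2\zeta_2+b_3\zeta_3-b_1\zeta_1~,
\ee
where $a_3=a_1+a_2$ and $b_1=b_2+b_3$. We use the best fit of Ref.~\cite{nufit} (variant ATM--IC23): $s_{12}^2=0.3039$, $s_{13}^2=0.0224$, $\Delta m^2_{21}=74.51$ meV$^2$ and $\Delta m^2_{31}=2514$ meV$^2$. All numbers below are direct evaluations of the formulae at these values, without experimental errors. One has $\kappa=2406.3$ meV$^2$ and
\be
a_i=(0.10204,\ 0.04594,\ 0.14798)~,\qquad b_i=(0.454978,\ 0.454663,\ 0.000315)~.
\ee

To leading order $r_+\simeq s_{13}(\zeta_3-c_{12}^2\zeta_1-s_{12}^2\zeta_2)$ and $r_-\simeq s_{12}c_{12}(\zeta_2-\zeta_1)$. For $p+q\ll\kappa$, Eq.~(\ref{eq:alpha}) reduces to $\tan(|\alpha|/2)\simeq|r_+/r_-|$. This contains the proportionality between $|U_{e3}|$ and $\tan(\alpha/2)$ found in Ref.~\cite{MR}. The relation $\sin\delta\simeq-\cos(\alpha/2)$ given there does not hold, however. If the small $ee$ entry of the matrix in Ref.~\cite{MR} is dropped, the rephasing $\nu_e\to e^{-i\alpha/2}\nu_e$ makes that matrix reflection symmetric. It then has $\cos\delta=0$ for every $\alpha$ that gives non--zero mixing angles.

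The exact bounds follow from the derivatives
\be \label{eq:der}
p\,\frac{\partial C}{\partial p}=\frac{(p+q)(3p-q-\kappa)}{4\kappa\sqrt{pq}}~,\qquad
q\,\frac{\partial C}{\partial q}=\frac{(p+q)(\kappa+3q-p)}{4\kappa\sqrt{pq}}~.
\ee
For $3p\leq\kappa$, the phase $|\alpha|$ therefore grows with $p$ and falls with $q$. The triangle inequality gives $0<p\leq p_0$ and $q\geq q_0$, with
\be
\sqrt{p_0}=a_1m_1+a_2m_2+a_3m_3~,\qquad \sqrt{q_0}=b_2(m_2-m_1)-b_3(m_1+m_3)~,
\ee
provided that the last expression is positive. It falls with $m_1$, while $p_0$ grows. Both this proviso and $3p_0\leq\kappa$ hold at $m_1=85$ meV, and hence for all smaller masses. In this range
\be \label{eq:up}
|\alpha|\leq\alpha_+~,\qquad \cot\alpha_+=C(p_0,q_0)~.
\ee
The bound is optimal, since $\zeta=(m_1,m_2,-m_3)$ gives $p=p_0$ and $q=q_0$ simultaneously. As $\alpha_+$ increases with $m_1$, Eq.~(\ref{eq:up}) is also a lower bound on $m_1$ for given $\alpha$, valid for every $\delta$.

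Small values of $\alpha$ are excluded as well. Let $w_{1,2}=a_{1,2}/a_3$, $y=w_1\zeta_1+w_2\zeta_2$ and $\bar m^2=w_1m_1^2+w_2m_2^2$. Then
\be
r_+=a_3(\zeta_3-y)~,\quad r_-=(b_2+w_2b_3)(\zeta_2-\zeta_1)+\frac{b_3}{a_3}\,r_+~,\quad
w_1w_2\,|\zeta_2-\zeta_1|^2=\bar m^2-|y|^2~.
\ee
We have $|r_+|\geq a_3(m_3-|y|)$, and
\[
\bar m^2(m_3-|y|)^2-(\bar m^2-|y|^2)(m_3^2-\bar m^2)=(m_3|y|-\bar m^2)^2\geq0~.
\]
It follows that $u\equiv\sqrt{q/p}$ is at most
\be
u_0=\frac{b_3}{a_3}+\frac{b_2+w_2b_3}{a_3\sqrt{w_1w_2}}\,\frac{\bar m}{\sqrt{m_3^2-\bar m^2}}
\simeq0.0021+\frac{\bar m}{7.514~{\rm meV}}~.
\ee
Moreover $p+q=h_{ee}-|M_{ee}|^2$, so that $\beta\equiv(p+q)/\kappa$ is at most $\beta_0=\sum x_im_i^2/\kappa$. In these variables $2C=(1+\beta)u-(1-\beta)/u$, which increases with $u$ and $\beta$ as long as $\beta\leq1$. For $m_1\leq45$ meV one has $\beta_0<1$, and therefore
\be \label{eq:low}
|\alpha|\geq\alpha_-~,\qquad 2\cot\alpha_-=(1+\beta_0)\,u_0-\frac{1-\beta_0}{u_0}~.
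\ee
Since $u_0$ and $\beta_0$ grow with $m_1$, the bound $\alpha_-$ decreases with $m_1$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|cccccc|}\hline
$m_1$ [meV] & 0 & 5 & 10 & 20 & 30 & 45\\ \hline
$\alpha_-$ & $112.9^\circ$ & $92.0^\circ$ & $64.3^\circ$ & $33.8^\circ$ & $19.8^\circ$ & $10.1^\circ$\\
example & $120.1^\circ$ & $92.5^\circ$ & $64.8^\circ$ & $34.7^\circ$ & $21.2^\circ$ & $11.9^\circ$\\
$\alpha_+$ & $125.4^\circ$ & $149.2^\circ$ & $161.5^\circ$ & $171.4^\circ$ & $175.1^\circ$ & $177.4^\circ$\\ \hline
\end{tabular}
\caption{\label{tab}The bounds (\ref{eq:low}) and (\ref{eq:up}) on $|\alpha|$. The middle row is the value reached at $\zeta=(m_1,-m_2,m_3)$, or at $\zeta=(0,m_2,m_3)$ in the first column. By continuity, all values between the last two rows occur.}
\end{center}
\end{table}

Table \ref{tab} shows both bounds. The lower one is not optimal, but for the non--zero masses listed it is within $2^\circ$ of a value that is reached. For $m_1=0$ the example minimizes $p$ and maximizes $q$, so the exact range is $120.1^\circ\leq|\alpha|\leq125.4^\circ$. The Dirac phase is arbitrary in this case, although $|\alpha|$ is almost fixed.

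The matrix (\ref{eq:M}) is $\mu$--$\tau$ symmetric, up to the sign of $\nu_\tau$, both for $\alpha=0$ and for $\alpha=\pi$. The distance from the symmetric case is thus $\min(|\alpha|,\pi-|\alpha|)$. Since $\alpha_\pm$ are monotonic, Table \ref{tab} shows that $\alpha_->\pi-\alpha_+$ on each of the intervals $0$--$10$, $10$--$30$ and $30$--$45$ meV. For all $m_1\leq45$ meV the smallest possible distance is therefore exactly $\pi-\alpha_+$. For instance, it exceeds $18^\circ$ if $m_1\leq10$ meV.

\section{\label{sec:IH}Inverted hierarchy}

For the inverted hierarchy the signs of the $c_i^\pm$ change, and
\be
r_+=a_2\zeta_2-a_1\zeta_1-a_3\zeta_3~,\qquad r_-=b_1\zeta_1+b_2\zeta_2-b_3\zeta_3~.
\ee
The best fit \cite{nufit} is $s_{12}^2=0.3034$, $s_{13}^2=0.02245$, $\Delta m^2_{21}=74.38$ meV$^2$ and $\Delta m^2_{32}=-2526$ meV$^2$. It gives $\kappa=2447.9$ meV$^2$ and
\be
a_i=(0.45432,\ 0.45463,\ 0.00031)~,\qquad b_i=(0.10415,\ 0.04399,\ 0.14814)~.
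\ee
The triangle inequality confines $p$ and $q$ to the rectangle defined by
\begin{align}
\sqrt{p_{\min}}&=a_1(m_2-m_1)+a_3(m_2-m_3)~, & \sqrt{p_{\max}}&=a_1m_1+a_2m_2+a_3m_3~,\nonumber\\
\sqrt{q_{\min}}&=b_1m_1-b_2m_2-b_3m_3~, & \sqrt{q_{\max}}&=b_1m_1+b_2m_2+b_3m_3~.
\end{align}
This rectangle grows with $m_3$. For $m_3\leq15$ meV the expression for $\sqrt{q_{\min}}$ is positive and $p_{\max}<\kappa$. By Eq.~(\ref{eq:der}), $C$ then increases with $q$, and as a function of $p$ it has no interior maximum. In addition,
\[
C(p,q)>\frac{\sqrt p\,(p-\kappa)}{2\kappa\sqrt q}\geq-\sqrt{\frac{\kappa}{27q}}~,
\]
where the middle expression is smallest at $p=\kappa/3$. Hence
\be \label{eq:IH}
-\sqrt{\frac{\kappa}{27\,q_{\min}}}<\cot|\alpha|\leq\max\big\{C(p_{\min},q_{\max}),\,C(p_{\max},q_{\max})\big\}~.
\ee

For $m_3=0$ the two entries on the right are $10.6$ and $-0.27$. The first is reached at $\zeta=(m_1,m_2,0)$, so the smallest possible phase is $|\alpha|=5.4^\circ$. For $m_3=15$ meV they are $15.3$ and $0.10$, and the left side is $-11.1$. Thus $3.7^\circ\leq|\alpha|\leq175^\circ$ for all $m_3\leq15$ meV and all $\delta$. The lower bound is close to optimal, since $\zeta=(m_1,m_2,-m_3)$ gives $3.8^\circ$ at $m_3=15$ meV. In contrast to the normal hierarchy, a phase of a few degrees can generate the observed $\theta_{13}$ even if the lightest neutrino is massless.

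\section{\label{sec:RH}Phases from the Right--Handed Neutrino Sector}

So far $\theta_{23}$ was practically maximal, and a measured deviation would exclude Eq.~(\ref{eq:def}). The situation changes if the phases enter at the seesaw scale. Consider $M=-m_DM_R^{-1}m_D^T$ with diagonal charged leptons and a $\mu$--$\tau$ symmetric Dirac matrix $m_D={\rm diag}(a,b,b)$, as in the model of Grimus and Lavoura \cite{GL}. Suppose that the symmetry is broken softly, by phases in $M_R$ alone. Then $M_R$ obeys Eq.~(\ref{eq:def}), and this is equivalent to $M^{-1}$ obeying it. Since
\be
(M^{-1})^*=W\,{\rm diag}(1/\zeta_i^*)\,W^T~,
\ee
all of Section \ref{sec:gen} applies with the same mixing matrix and with $m_i$ replaced by $1/m_i$.

The ratios of the differences $1/m_j^2-1/m_k^2$ depend on the mass scale. Eq.~(\ref{eq:t}) now reads $D_1=t\,\Delta m^2_{32}/(m_2^2m_3^2)$ and $D_3=t\,\Delta m^2_{21}/(m_1^2m_2^2)$. If $\theta_{23}=\pi/4$, it only requires $\cos\delta=0$. Otherwise we may divide, and Eq.~(\ref{eq:D}) gives
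\be \label{eq:mass}
\frac{m_1^2}{m_3^2}=-\frac{\Delta m^2_{21}}{\Delta m^2_{32}}\;
\frac{s_{12}^2-c_{12}^2s_{13}^2+\sin2\theta_{12}\,s_{13}\tan2\theta_{23}\cos\delta}{c_{13}^2}~.
\ee
{\it The absolute neutrino masses are thus fixed by oscillation data, independently of the Majorana phases.}

Several tests follow. For the inverted hierarchy the left side exceeds one. This needs $|\tan2\theta_{23}|>238$, so that $\theta_{23}$ again lies within about $0.12^\circ$ of maximal. Any larger deviation selects the normal hierarchy. Positivity then requires
\be
\tan2\theta_{23}\,\cos\delta<-2.09~,
\ee
so the lower octant goes with $\cos\delta<0$ and the upper one with $\cos\delta>0$. Finally, $|\cos\delta|\leq1$ implies $m_1\leq16.6$ meV whenever $|s_{23}^2-\frac12|\geq0.02$.

The best fit of Ref.~\cite{nufit}, $s_{23}^2=0.480$ and $\delta=207^\circ$, lies in an allowed quadrant. It gives $m_1^2/m_3^2=0.0867$, or
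\be \label{eq:pred}
m_1\simeq15.5~{\rm meV}~,\qquad \sum m_i\simeq86~{\rm meV}~.
\ee
These values are sensitive to $\theta_{23}$, whose octant is not settled. The best fit of Ref.~\cite{valencia}, with $\delta\simeq\pi$ in the upper octant, would exclude the scenario. The sum in Eq.~(\ref{eq:pred}) is below the Planck limit of 120 meV, but above the $\Lambda$CDM limit of 64 meV obtained with DESI data \cite{cosmo}.

We still have to show that Majorana phases exist which realize Eq.~(\ref{eq:mass}). For the inverted hierarchy the largest and middle inverse masses belong to $\nu_3$ and $\nu_1$. Eq.~(\ref{eq:tri}) then always holds, because $x_1>x_3$. For the normal hierarchy put $g_1=m_2/m_1$ and $g_3=m_2/m_3$, so that Eq.~(\ref{eq:tri}) becomes
\be \label{eq:triR}
1-x_2\leq(1-x_1)\,g_1+(1-x_3)\,g_3~.
\ee
The left side is $0.7029$. The right side is a convex function of $1/m_2^2$, with the values $0.7076$, $0.6724$ and $0.7055$ at $m_1=7.5$, $11$ and $16.5$ meV. Hence Eq.~(\ref{eq:triR}) holds for all $m_1$ outside the interval from $7.5$ to $16.5$ meV.

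Inside this interval we use Eq.~(\ref{eq:f}) directly. Complex conjugation of the three masses preserves $F$ and reverses ${\cal A}$. By continuity, $f$ therefore has a zero if $|F\cos\delta|\leq|N{\cal A}\sin\delta|$ for any one choice of phases. Take the complex inverse masses to be $(g_1,\,i,\,-ig_3)$ in units of $1/m_2$. Eq.~(\ref{eq:FA}) gives
\be \label{eq:test}
\frac{F}{|N|\,{\cal A}}=\frac{x_1(1-g_3)(g_1^2-g_3)-x_2(g_1^2-g_3^2)+x_3\,g_3(g_1^2-1)}
{g_1\,(A_1g_1^2+A_2-c_{13}^2g_3^2)}~.
\ee
In the interval, $1.12\leq g_1\leq1.53$ and $0.225\leq g_3\leq0.353$. There the numerator increases with $g_1$ and decreases with $g_3$, and it lies between $0.06$ and $0.236\,g_1^2-0.108$. The denominator exceeds $g_1(0.288\,g_1^2+0.567)$. The cubic
\[
g_1(0.288\,g_1^2+0.567)-4\,(0.236\,g_1^2-0.108)
\]
decreases on this range and equals $0.12$ at its upper end. So the ratio (\ref{eq:test}) is between $0$ and $1/4$, and a solution exists whenever $|\tan\delta|\geq1/4$.

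Eq.~(\ref{eq:mass}) is thus sufficient as well as necessary, except possibly when $m_1$ is between $7.5$ and $16.5$ meV and $\delta$ is within about $14^\circ$ of $0$ or $\pi$. We have not decided this strip, where Eq.~(\ref{eq:delta}) must be checked case by case. The best fit has $|\tan\delta|=0.51$, so Eq.~(\ref{eq:pred}) is realized.

Radiative corrections below the seesaw scale are easily bounded. In the Standard Model and the MSSM, one--loop running with the $\tau$ Yukawa coupling multiplies $M$ by an overall factor, and its $\tau$ row and column by a real number $k$ close to one \cite{EL}. No phase of an entry changes, so $\alpha$ is unaffected. If Eq.~(\ref{eq:def}) holds for $M$ at the high scale, then at low energies
\be
|h_{\tau\tau}-h_{\mu\mu}|=\big|(k^2-1)|M_{e\mu}|^2+(k^4-1)|M_{\mu\mu}|^2\big|\leq|k^4-1|\,h_{\mu\mu}~.
\ee
If it holds for $M^{-1}$, the same inequality applies to $h^{-1}$ with $k\to1/k$. Using $(h^{-1})_{\mu\mu}\leq1/m_1^2$, the value of $D_1$ required by the sum rule then shifts by at most $|k^{-4}-1|\,m_2^2/\Delta m^2_{21}$. At the best fit this is below one percent of $|D_1|\simeq0.11$ for $|k-1|\leq5\times10^{-5}$, which covers the Standard Model. Threshold corrections and the effects of additional Higgs doublets depend on the model and are not included.

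\section{\label{sec:sum}Summary}

We have solved the breaking of $\mu$--$\tau$ symmetry by phases for an arbitrary neutrino spectrum. The Dirac phase is fixed by the relative phase of two amplitudes, and the symmetry breaking phase by their moduli. This leads to explicit formulae for the lightest mass and for $\meff$ at given $\delta$ and $\alpha$, with a single free angle. For the measured mixing, the sum rule for $\theta_{23}$ is the only constraint on the oscillation parameters. The range of $\alpha$, on the other hand, is restricted by the mass scale, and our bounds on it hold for all $CP$ phases. For the normal hierarchy the upper one is optimal, and for the inverted hierarchy the lower one is optimal at $m_3=0$.

If the phases reside in the right--handed neutrino mass matrix, atmospheric mixing can deviate sizably from maximal. Such a deviation requires the normal hierarchy, ties the octant to the sign of $\cos\delta$, and determines the lightest neutrino mass. Long baseline measurements of $\theta_{23}$ and $\delta$, combined with cosmological information on the neutrino masses, can test this relation.

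\end{document}
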